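\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PVI}{\ensuremath{{\rm P}_{\rm VI}}}

\begin{document}

\title[Boundary conditions for a random matrix solution of \PVI]
{Parseval's Formula and the Boundary Conditions for a Random Matrix
Solution of Painlev\'e VI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum singularity average over the unitary group is a $\tau$-function
of the sixth Painlev\'e equation. Its boundary conditions at $t=0,1,\infty$
were found by Forrester and Witte, and we give a simpler derivation of them.
At each of the three points, a change of basis turns the underlying Toeplitz
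determinant into the same sum of squared Vandermonde determinants over a pair
of half-lattices. This sum is the complete convergent expansion, and each
coefficient in the boundary conditions is read off from a single term. We also
prove that any one of the boundary conditions determines the series solution
of the differential equation, and we correct a sign at $t=\infty$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The spectrum singularity average}
Gap probabilities of random unitary matrices, and moments of their
characteristic polynomials, are special cases of the average
\begin{multline}\label{A}
 A_N(t)=\frac1{N!}\prod_{l=1}^N
 \left(\int_{-\pi}^{\pi}-\xi^*\int_{\pi-\phi}^{\pi}\right)\frac{d\theta_l}{2\pi}\\
 \times\prod_{l=1}^N z_l^{-i\omega_2}|1+z_l|^{2\omega_1}|1+tz_l|^{2\mu}
 \prod_{1\le j<k\le N}|z_j-z_k|^2 .
\end{multline}
Here $z_l=e^{i\theta_l}$, $t=e^{i\phi}$ and $N\ge1$. The parameters are
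complex, with $\Re(2\omega_1)>-1$ and $\Re(2\mu)>-1$, and we write
$\omega=\omega_1+i\omega_2$, $\bar\omega=\omega_1-i\omega_2$. We continue $A_N$
from $0<\phi<\pi$ to the half-plane $\Im t>0$, where all powers of $t$ and
$1-t$ take their principal values.

The $\sigma$-form of \PVI\ is the equation
\begin{equation}\label{PVI}
 h'\bigl(t(t-1)h''\bigr)^2+\bigl(h'[2h-(2t-1)h']+v_1v_2v_3v_4\bigr)^2
 =\prod_{k=1}^4(h'+v_k^2).
\end{equation}
By \cite{FW04} (see also \cite[\S1.2]{FW06}) it is solved by
\begin{equation}\label{h}
 h(t)=\ell(t)+t(t-1)\frac{d}{dt}\log A_N(t),
\end{equation}
where the $v_k$ and the coefficients of the linear function $\ell$ are certain
polynomials in $N,\mu,\omega,\bar\omega$. The equation does not involve
$\xi^*$, so it characterises $A_N$ only when a boundary condition is added.

\subsection{Earlier work}
The link between Jacobi gap probabilities and \PVI\ was established in
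\cite{TW,HS,BD}. It was extended to \eqref{A} in \cite{FW04}, using Okamoto's
theory \cite{Ok}. The boundary conditions for generic parameters are the main
result of Forrester and Witte \cite[Prop.~2.1]{FW06}, who compared them with
Jimbo's expansions \cite{Ji}. Their argument starts from three hypergeometric
evaluations of the Toeplitz entries. At each singular point it expands the
determinant perturbatively and evaluates the resulting determinants of gamma
functions by identities of Normand \cite{No}. The uniqueness of the solution is
asserted there without proof.

Expansions of this type can also be reached by distributing the $N$ variables
between two contours. Forrester and Rains \cite{FR} do this for Selberg
correlation integrals, with the aid of a Fuchsian system and of the Selberg and
Dotsenko--Fateev integrals. Mironov and Morozov \cite{MM} give the two-contour
form of the \PVI\ determinants. Gamayun, Iorgov and Lisovyy \cite{GIL}
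identified the Forrester--Witte determinant as a sum of $N+1$ conformal blocks,
so the shape \eqref{shape} of the expansion below is known.

Our proof evaluates no multiple integral, and no determinant other than
Vandermonde's. Its starting point is that the jump in \eqref{A} amounts to a
shift of the lattice in Parseval's formula. As the one-dimensional integral is
affine in $\xi^*$, it can be interpolated between two shifts for which the
Fourier series is one-sided. This settles $t=0$ and $t=\infty$ together, and
Gauss's connection formula puts $t=1$ in the same form. One application of the
Cauchy--Binet formula then serves all three points.

The Cauchy--Binet step is the mechanism of Gessel's theorem \cite{Ge}, whose
relevance to these determinants is pointed out in \cite{GIL}. On the unshifted
lattice it is also the computation behind Olshanski's $zw$-measures \cite{Ol}.
Log-gases on two half-lattices, with a different weight, were used by Balogh
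\cite{Ba} for truncated conformal blocks.

The boundary conditions are derived in Section~\ref{sBC}. Uniqueness is proved
in Section~\ref{sU}, which is the only place where \eqref{PVI} is used.

\section{Boundary Conditions}\label{sBC}

We abbreviate
\begin{gather*}
 p=2\omega_1,\quad q=2\mu,\quad a=\mu+\omega,\quad b=\mu+\bar\omega,\quad
 r=p+q=a+b,\\
 \nu=a-p=\mu-\bar\omega,\qquad \nu'=b-p=\mu-\omega,\qquad
 1-\xi=(1-\xi^*)e^{2\pi i\mu}.
\end{gather*}
The jump will enter through the three constants
\[
 \kappa=\frac{\xi}{e^{2\pi i\nu}-1},\qquad
 \kappa'=\frac{\xi-1+e^{2\pi iq}}{e^{2\pi ia}-e^{2\pi iq}},\qquad
 E=\frac{\xi e^{-\pi i\nu}}{2i}+\frac{\sin\pi q\,\sin\pi a}{\sin\pi r}.
\]
To each singular point we attach a local variable $s$, an exponent $\sigma$
and a normalisation $\tau$ of the average:
\[
\begin{array}{l|ccc}
 & s&\sigma&\tau\\ \hline
 t=0& t& N-\nu& t^{N\mu}A_N\\
 t=1& 1-t& -r& A_N\\
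 t=\infty& 1/t& N-\nu'& t^{-N\mu}A_N
\end{array}
\]
The notation $\tau\sim K\{1+K_1s+K_2s^{1-\sigma}\}$ will mean that
\begin{equation}\label{shape}
 \tau=\sum_{k=0}^N s^{k(k-\sigma)}F_k(s),\qquad 0<|s|<1,
\end{equation}
where the $F_k$ are analytic in the unit disc and $F_0(0)=K$, $F_0'(0)=KK_1$,
$F_1(0)=KK_2$. Removable singularities of these products, as functions of the
parameters, are to be filled in.

\begin{proposition}\label{main}
If $\nu\notin\ZZ$, then about $t=0$
\begin{multline}\label{e0}
 t^{N\mu}A_N\sim(1+\kappa)^N\prod_{j=0}^{N-1}
 \frac{j!\,\Gamma(1+p+j)}{\Gamma(1+a+j)\Gamma(1-\nu+j)}
 \Bigg\{1+\frac{Nqa}{N-\nu}\,t\\
 -\frac{\kappa}{1+\kappa}\,
 \frac{\Gamma(1+a)\Gamma(1+q)\Gamma(1+\nu)\Gamma(N-\nu)}
      {\Gamma(N)\Gamma(N+p)\Gamma(N+b)\Gamma^2(2-N+\nu)}\,t^{1-N+\nu}\Bigg\}.
\end{multline}
If $r\notin\ZZ$, then about $t=1$
\begin{multline}\label{e1}
 A_N\sim\prod_{j=0}^{N-1}\frac{j!\,\Gamma(1+r+j)}{\Gamma(1+a+j)\Gamma(1+b+j)}
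 \Bigg\{1+\frac{N\mu(b-a)}{r}(1-t)\\
 +\frac E\pi\,
 \frac{\Gamma(1+p)\Gamma(1+q)\Gamma(1+a)\Gamma(1+b)\Gamma(N+1+r)}
      {\Gamma(N)\Gamma(1+r)\Gamma^2(2+r)}\,(1-t)^{1+r}\Bigg\}.
\end{multline}
If $\nu'\notin\ZZ$, then about $t=\infty$
\begin{multline}\label{einf}
 t^{-N\mu}A_N\sim(1+\kappa')^N\prod_{j=0}^{N-1}
 \frac{j!\,\Gamma(1+p+j)}{\Gamma(1+b+j)\Gamma(1-\nu'+j)}
 \Bigg\{1+\frac{Nqb}{N-\nu'}\,\frac1t\\
 -\frac{\kappa'}{1+\kappa'}\,
 \frac{\Gamma(1+b)\Gamma(1+q)\Gamma(1+\nu')\Gamma(N-\nu')}
      {\Gamma(N)\Gamma(N+p)\Gamma(N+a)\Gamma^2(2-N+\nu')}\,t^{-1+N-\nu'}\Bigg\}.
\end{multline}
\end{proposition}

The proof rests on one series. Let $\NN=\{0,1,2,\dots\}$ and $\eta\notin\ZZ$.
Let $\lambda(x)$ take the value $\lambda_0$ on $\NN$ and $\lambda_1$ on
$\eta+\NN$, and put
\[
 G(\eta,c,d;s)=\sum_{x\in\NN\cup(\eta+\NN)}
 \frac{\lambda(x)\,s^x}{\Gamma(1+x)\Gamma(1+x-\eta)\Gamma(1+c-x)\Gamma(1+d-x)} .
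\]
Its two halves are Gauss series $F={}_2F_1$:
\begin{equation}\label{GF}
 G=\frac{\lambda_0\,F(-c,-d;1-\eta;s)}{\Gamma(1-\eta)\Gamma(1+c)\Gamma(1+d)}
 +\frac{\lambda_1\,s^\eta F(\eta-c,\eta-d;1+\eta;s)}
       {\Gamma(1+\eta)\Gamma(1+c-\eta)\Gamma(1+d-\eta)} .
\end{equation}
Set $n=N(N-1)/2$. In all determinants the indices run over $0\le j,k\le N-1$.

\begin{lemma}\label{gas}
With $\sigma=N-\eta$, the function
$H(\eta,c,d;s)=s^{-n}\det[G(\eta,c+j,d+k;s)]$ satisfies
\begin{multline}\label{H}
 H\sim\lambda_0^N\prod_{j=0}^{N-1}
 \frac{j!}{\Gamma(1-\eta+j)\Gamma(1+c+j)\Gamma(1+d+j)}
 \Bigg\{1+\frac{Ncd}{N-\eta}\,s\\
 +\frac{\lambda_1}{\lambda_0}\,
 \frac{\Gamma(1+c)\Gamma(1+d)\Gamma(1+\eta)\Gamma(N-\eta)}
      {\Gamma(N)\Gamma(N+c-\eta)\Gamma(N+d-\eta)\Gamma^2(2-N+\eta)}\,
 s^{1-\sigma}\Bigg\}.
\end{multline}
\end{lemma}

\begin{proof}
The $(j,k)$ entry is $\sum_x m(x)P_j(c-x)P_k(d-x)$, where
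\[
 m(x)=\frac{\lambda(x)\,s^x}
 {\Gamma(1+x)\Gamma(1+x-\eta)\Gamma(N+c-x)\Gamma(N+d-x)},\qquad
 P_j(y)=\prod_{i=j+1}^{N-1}(y+i).
\]
These sums converge absolutely for $0<|s|<1$. Since $P_j$ is monic of degree
$N-1-j$, the formulas of Cauchy--Binet and Vandermonde give
\begin{equation}\label{sum}
 H=s^{-n}\sum_{X}\Delta(X)^2\prod_{x\in X}m(x).
\end{equation}
Here $X$ runs over the $N$-element subsets of $\NN\cup(\eta+\NN)$, and
$\Delta(X)$ is the product of the differences of the elements of $X$.

If $X$ has $k$ elements in $\eta+\NN$, its term has exponent in
$k(k-\sigma)+\NN$. The least exponent belongs to
$\{0,\dots,N-k-1\}\cup\{\eta,\dots,\eta+k-1\}$. This proves \eqref{shape}, and
shows that $F_0(0)$, $F_0'(0)$ and $F_1(0)$ each come from one set, namely
$X=\{0,\dots,N-2,x\}$ with $x=N-1$, $N$ and $\eta$ respectively. For $x=N-1$ we
have $\Delta(X)^2=\prod_j j!^2$, and the term is the prefactor in \eqref{H}.
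Moving the last point from $N-1$ to $x$ multiplies the term by
\[
 \left(\frac{\Gamma(1+x)}{\Gamma(N)\Gamma(2-N+x)}\right)^2\frac{m(x)}{m(N-1)} .
\]
At $x=N$ and $x=\eta$ these are the other two terms in the braces.
\end{proof}

Next consider the one-dimensional integral
\[
 f(a,p,q)=\left(\int_{-\pi}^\pi-\xi\int_{\pi-\phi}^\pi\right)
 z^{-a}(1+z)^p(1+tz)^q\,\frac{d\theta}{2\pi},\qquad z=e^{i\theta},
\]
in which $z^{-a}=e^{-ia\theta}$ and the other two powers are principal.

\begin{lemma}\label{entries}
Provided the first argument of $G$ is not an integer, $f(a,p,q)$ equals each of
\begin{align}
 &\Gamma(1+p)\Gamma(1+q)\,G(\nu,a,q;t),
 &(\lambda_0,\lambda_1)&=(1+\kappa,-\kappa),\label{f0}\\
 &\Gamma(1+p)\Gamma(1+q)\,t^q\,G(\nu',b,q;1/t),
 &(\lambda_0,\lambda_1)&=(1+\kappa',-\kappa'),\label{finf}\\
 &\frac{\Gamma(1+q)}{\Gamma(1+b)}\,G(1+r,a,q;1-t),
 &(\lambda_0,\lambda_1)&=\Bigl(\frac{-\pi}{\sin\pi r},
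   \frac{\pi E}{\sin\pi p\,\sin\pi b}\Bigr).\label{f1}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{GF} the three expressions continue analytically in $t$, for
$\Im t>0$, and in the parameters. We may therefore take $\phi$ small and the
parameters generic with $\Re p,\Re q>0$. Cauchy's beta integral
\cite[5.12.5]{DLMF} states that, for all $x\in\CC$,
\[
 \int_{-\pi}^\pi z^{-x}(1+z)^p\,\frac{d\theta}{2\pi}
 =\binom px:=\frac{\Gamma(1+p)}{\Gamma(1+x)\Gamma(1+p-x)} .
\]
Fix $x_0\in\CC$. Extend $g_1(\theta)=z^{x_0-a}(1+z)^p$ and
$g_2(\theta)=z^{-x_0}(1+z)^q$ periodically from $(-\pi,\pi)$. Their $l$th
Fourier coefficients are $\binom p{a-x_0+l}$ and $\binom q{x_0+l}$. The product
$t^{x_0}g_1(\theta)g_2(\theta+\phi)$ is the integrand of $f$ when
$\theta<\pi-\phi$, and is $e^{2\pi ix_0}$ times it when $\theta>\pi-\phi$.
Hence, by Parseval's formula,
\begin{equation}\label{Pars}
 f\big|_{1-\xi=e^{2\pi ix_0}}=\sum_{x\in x_0+\ZZ}\binom p{a-x}\binom qx t^x .
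\end{equation}
For $x_0=0$ and $x_0=\nu$ the terms with $x-x_0<0$ vanish. Now $f$ is affine in
$\xi$, and $1-\xi=(1+\kappa)-\kappa e^{2\pi i\nu}$, so these two cases combine
to give \eqref{f0}. For $x_0=q$ and $x_0=a$ the terms with $x-x_0>0$ vanish,
and $1-\xi=(1+\kappa')e^{2\pi iq}-\kappa'e^{2\pi ia}$. Replacing $x$ by $q-x$
gives \eqref{finf}.

For \eqref{f1} put $s=1-t$ and
\[
 T=\frac{\Gamma(1+p)\Gamma(1+q)}{\Gamma(2+r)}\,s^{1+r}F(1+b,1+p;2+r;s).
\]
The case $x_0=0$ of \eqref{Pars} reads $f|_{\xi=0}=\binom paF(-q,-a;1-\nu;t)$.
Gauss's connection formula \cite[15.10.21]{DLMF} is
\begin{multline*}
 F(\alpha,\beta;\gamma;t)=
 \frac{\Gamma(\gamma)\Gamma(\epsilon)}{\Gamma(\gamma-\alpha)\Gamma(\gamma-\beta)}
 F(\alpha,\beta;1-\epsilon;s)\\
 +\frac{\Gamma(\gamma)\Gamma(-\epsilon)}{\Gamma(\alpha)\Gamma(\beta)}\,
 s^{\epsilon}F(\gamma-\alpha,\gamma-\beta;1+\epsilon;s),\qquad
 \epsilon=\gamma-\alpha-\beta\notin\ZZ .
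\end{multline*}
Together with the reflection formula
\begin{equation}\label{refl}
 \Gamma(-x)\sin\pi x=-\pi/\Gamma(1+x),
\end{equation}
it gives the case $\xi=0$ of
\begin{equation}\label{conn}
 f=\binom ra F(-q,-a;-r;s)+\frac E\pi\,T .
\end{equation}
For the coefficient of $\xi$, deform the arc $(\pi-\phi,\pi)$ to the path
$z=e^{\pi i}/(1-sw)$, with $w$ running from $1$ to $0$. On this path
$1+z=e^{\pi i}sw/(1-sw)$ and $1+tz=s(1-w)/(1-sw)$. By Euler's integral
\cite[15.6.1]{DLMF} the coefficient is
\[
 \frac{e^{-\pi i\nu}}{2\pi i}\,s^{1+r}\int_0^1w^p(1-w)^q(1-sw)^{-1-b}\,dw
 =\frac{e^{-\pi i\nu}}{2\pi i}\,T .
\]
This proves \eqref{conn}, which is \eqref{f1} by \eqref{GF} and \eqref{refl}.
Note that \eqref{conn} stays finite when $p$ or $b$ is an integer, so the poles
of $\lambda_1$ there are harmless.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
We have $|1+z|^p=z^{-\omega_1}(1+z)^p$. Likewise
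$|1+tz|^q=t^{-\mu}z^{-\mu}(1+tz)^q$ for $\theta<\pi-\phi$, with an extra factor
$e^{2\pi i\mu}$ for $\theta>\pi-\phi$. Thus the weight in \eqref{A}, jump
included, is $t^{-\mu}$ times the weight in $f$. Heine's identity gives
\[
 D:=t^{N\mu}A_N=\det[f(a+j-k,p,q)],
\]
where the $(j,k)$ entry is the integral of $z^{-j}\cdot z^k$ against the weight
in $f$. Row and column operations replace $z^{-j}\cdot z^k$ by the products on
the left below, with the results on the right:
\begin{align*}
 &(1+1/z)^j\cdot(1+tz)^k: & t^nD&=\det[f(a+j,\,p+j,\,q+k)],\\
 &(t+1/z)^j\cdot(1+z)^k: & D&=\det[f(a+j,\,p+k,\,q+j)],\\
 &z^{-j}\cdot(1+z)^{N-1-k}(1+tz)^k: & (t-1)^nD&=\det[f(a+j,\,p+N-1-k,\,q+k)].
\end{align*}
The first two changes of basis are triangular. For the third, write
$1+tz=(1+z)+(t-1)z$. The column polynomials are then triangular, with diagonal
$(t-1)^k$, in the basis $z^i(1+z)^{N-1-i}$, which is itself unitriangular in
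the monomials.

Insert \eqref{f0}, \eqref{finf} and \eqref{f1} in the three lines respectively.
In each line the first argument of $G$ is the same for all entries. So is the
pair $(\lambda_0,\lambda_1)$: the constants $\kappa,\kappa'$ are unchanged by
integer shifts of $a,p,q$, while the pair in \eqref{f1} acquires the sign
$(-1)^{N-1}$, which does not affect the determinant. With
$C=\prod_{j=0}^{N-1}\Gamma(1+p+j)\Gamma(1+q+j)$ we obtain the exact formulas
\begin{align}
 t^{N\mu}A_N&=C\,H(\nu,a,q;t),\label{H0}\\
 t^{-N\mu}A_N&=C\,H(\nu',b,q;1/t),\label{Hinf}\\
 t^{N\mu}A_N&=(-1)^n\prod_{j=0}^{N-1}\frac{\Gamma(1+q+j)}{\Gamma(1+b+j)}\;
 H(N+r,a,q;1-t).\label{H1}
\end{align}
By Lemma \ref{gas}, \eqref{H0} and \eqref{Hinf} are \eqref{e0} and
\eqref{einf}. In \eqref{H1} we simplify with \eqref{refl}, which gives
\[
 \frac{\lambda_0}{\Gamma(-r-j)}=(-1)^j\Gamma(1+r+j),\qquad
 \frac{\lambda_1}{\lambda_0}\,\frac{\Gamma(-r)}{\Gamma(-p)\Gamma(-b)}
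 =\frac E\pi\,\frac{\Gamma(1+p)\Gamma(1+b)}{\Gamma(1+r)} .
\]
The signs $(-1)^j$ cancel $(-1)^n$. Multiplication by $t^{-N\mu}=(1-s)^{-N\mu}$
changes the linear coefficient from $-Nqa/r$ to $N\mu(b-a)/r$, and \eqref{e1}
follows. Integer values of $p$ or $b$ are reached by continuity.
\end{proof}

\begin{remark}
Equations \eqref{e0}--\eqref{einf} are the three expansions of
\cite[Prop.~2.1]{FW06}, with the following points of comparison.
\begin{itemize}
\item[(i)] The parameter called $\xi^*$ in those expansions is our $\xi$,
because the Toeplitz symbol used there contains $(1+tz)^{2\mu}$ in place of the
modulus.
\item[(ii)] At $t=1$ they write $\Gamma(N+1+r)/\pi$ in the equivalent form
$(-1)^{N+1}/(\Gamma(-N-r)\sin\pi r)$.
\item[(iii)] At $t=\infty$ they write
\begin{align*}
 1+\kappa'&=-\frac{e^{-\pi iq}}{\sin\pi\nu'}
 \Bigl(\sin\pi a+\frac{\xi e^{-\pi ia}}{2i}\Bigr),\\
 \frac{\kappa'}{1+\kappa'}&=e^{\pi i\nu'}\,
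 \frac{2i\sin\pi q+\xi e^{-\pi iq}}{2i\sin\pi a+\xi e^{-\pi ia}} .
\end{align*}
The last term of \eqref{einf} carries a plus sign in the arXiv version of
\cite{FW06}. This is a misprint, as one sees at $N=1$ from the formula for the
Toeplitz entry given in their proof.
\end{itemize}
\end{remark}

\begin{remark}
If $\Re\sigma<1$, the terms not displayed are $O(|s|^2+|s|^{2-\Re\sigma})$. For
large $\Re\sigma$ the terms of \eqref{shape} with $k\ge2$ can dominate, so in
general the boundary conditions have to be read coefficientwise, as above. The
second branch $s^{1+\sigma}$ of Jimbo's expansion would be the term $k=-1$. It
is absent because $k$ counts points in \eqref{sum}. We do not pursue the
monodromy data, which are identified in \cite[\S4]{FW06} subject to a
conjectured extension of Jimbo's theorem.
\end{remark}

\section{Uniqueness of the Solution}\label{sU}

Since the boundary conditions prescribe coefficients of a series, uniqueness is
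a statement about series solutions. Fix one of the three points, and put
$\rho=1-\sigma$, $u=s^\rho$ and $\delta=s\,d/ds$. Then \eqref{shape} is an
element of $\CC[[s,u]]$, on which $\delta$ acts by
$\delta(s^mu^k)=(m+k\rho)s^mu^k$. Call $\tau\in\CC[[s,u]]$, with non-zero
constant term, a \emph{series solution} if the function $h$ formed from it by
\eqref{h} and the table of Section~\ref{sBC} satisfies \eqref{PVI}, with $u$
treated as an indeterminate.

For $\sigma\notin\mathbb Q$ the powers of $u$ are linearly independent over the
germs of meromorphic functions at $s=0$. Hence any $\tau$-function of
\eqref{PVI} of the form \eqref{shape}, with $F_0(0)\ne0$, is a series solution.
In particular the expansion of $A_N$ is one, and by continuity in the
parameters it remains one at rational non-integer $\sigma$.

\begin{proposition}\label{uniq}
Suppose that $\sigma$ is neither an integer nor a rational number greater than
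$1$, and that $F_0(0)F_1(0)\ne0$. Then the expansion in Proposition \ref{main}
is the only series solution with constant term $F_0(0)$ and with $F_1(0)$ as
the coefficient of $u$.
\end{proposition}

\begin{proof}
Put $y=h'$ and $g=h-th'$. Expanding \eqref{PVI} and cancelling the factor $y$,
which is non-zero because $F_1(0)\neq0$, leaves
\begin{equation}\label{red}
 \bigl(t(1-t)h''\bigr)^2+4yg(y+g)=Q(y,g),
\end{equation}
with $Q$ a polynomial of degree at most two. Passing to $-h(1-s)$ replaces
$(y,g)$ by $(y,-y-g)$, and passing to $s\,h(1/s)$ exchanges $y$ and $g$. Both
substitutions preserve the left side of \eqref{red}. So at each of the three
points we have an equation \eqref{red} in the variable $s$, for a function
\[
 h=(\text{fixed linear function of }s)+(s-1)\,\delta\log\tau .
\]
With $Y=\delta h$ and $g=h-Y$, multiplication by $s^2$ gives
\begin{equation}\label{loc}
 (1-s)^2\bigl((\delta-1)Y\bigr)^2=(\alpha-4g)Y^2+sY R_1(g)+s^2R_2(g),
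\end{equation}
where $\alpha$ is a constant and $R_1,R_2$ are polynomials.

Give $u$ weight $1$ and $s$ weight $2$. Up to terms of weight at least $2$ we
have $h=h_0+\gamma u$, where $h_0$ is fixed and
$\gamma=-\rho F_1(0)/F_0(0)\ne0$. The part of \eqref{loc} of weight $2$ gives
$\alpha-4h_0=\sigma^2$. Suppose that two such solutions $h$ differ, and let $W$
be the lowest part of their difference, of weight $e\ge2$. Subtracting the two
equations \eqref{loc} and taking the part of weight $e+1$ gives
\[
 -2\sigma\rho\gamma u\,(\delta-1)\delta W=2\sigma^2\rho\gamma u\,\delta W,
 \qquad\text{that is,}\qquad \delta(\delta-\rho)W=0 .
\]
By the hypothesis on $\sigma$, the eigenvalue $m+k\rho$ equals $0$ only on the
monomial $1$, and equals $\rho$ only on $u$. Hence $W=0$, a contradiction. So
$h$ is determined, and with it $\delta\log\tau$ and $\tau$.
\end{proof}

\begin{remark}
The hypotheses hold for generic parameters. For rational $\sigma>1$ some
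non-trivial monomials $s^mu^k$ are constant, so the coefficients are no longer
determined by the function. The condition $F_1(0)\neq0$ cannot be dropped. If
$\xi=0$, then $h$ is analytic at $t=0$, and its tangent line $h(0)+h'(0)t$ is
also a solution of \eqref{red}, with the same boundary terms.
\end{remark}

\end{document}
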